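\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\emax}{e_{\max}}

\title{A short proof of the limit theorem for the longest common and increasing
subsequences in random words\footnote{Keywords: Random Words, Longest Common
Subsequences, Longest Increasing Subsequences, Weak Convergence, Brownian
Functionals. MSC 2020: 05A05, 60C05, 60F05.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take two independent random words of length $n$, each made of i.i.d.~letters from
a finite ordered alphabet, the two letter distributions being arbitrary.
Deslandes and Houdr\'e proved that the length $LCI_n$ of their longest common
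weakly increasing subsequences, centered and divided by $\sqrt n$, converges in
law to an explicit Brownian functional. We give a short proof of their theorem.
The convergence is obtained for all distributions at once, from Donsker's theorem
and the superadditivity of the minimum.
\end{abstract}

\section{Introduction and preliminary results}

\subsection{Introduction}

We study the fluctuations of the longest weakly increasing word that can be read
in both of two random words. Fix $m\ge2$, and let $(X_k)_{k\ge1}$ and
$(Y_k)_{k\ge1}$ be independent i.i.d.~sequences of letters from $\{1,\dots,m\}$,
with
\[
p^X_i:=\mathbb{P}(X_1=i)>0,\qquad p^Y_i:=\mathbb{P}(Y_1=i)>0,\qquad i=1,\dots,m.
\]
Denote by $LCI_n$ the maximal length of a weakly increasing word which is a
subsequence of both $X_1\cdots X_n$ and $Y_1\cdots Y_n$. Below, $\wedge$ is the
minimum, $\Rightarrow$ is convergence in law, and $\bullet$ stands for either $X$
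or $Y$.

The limiting law of $LCI_n$ was first investigated for binary words in
\cite{HLM}. Breton and Houdr\'e \cite{BH} then proved the following result for
uniform letters, and conjectured it as stated here.

\begin{thm}\label{same}
Let $p^X=p^Y$, and let the largest coordinate $p_{\max}$ of this vector occur
$k^*$ times. Set $c=(\sqrt{1-k^*p_{\max}}-1)/k^*$. Then
\[
\frac{LCI_n-np_{\max}}{\sqrt{np_{\max}}}\Rightarrow
\max_{0=t_0\le\dots\le t_{k^*}=1}\ \min_{\bullet\in\{X,Y\}}\
\sum_{i=1}^{k^*}\left(c\,\overline B^\bullet_i(1)+\overline B^\bullet_i(t_i)
-\overline B^\bullet_i(t_{i-1})\right),
\]
with $\overline B^X,\overline B^Y$ independent standard Brownian motions in
$\R^{k^*}$.
\end{thm}

Deslandes and Houdr\'e \cite{DH} settled the conjecture by finding the limit for
arbitrary $p^X$ and $p^Y$; their result is Theorem~\ref{main} below. Their proof,
the only one we know of, first bounds the oscillations of the letter counts by
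Hoeffding's inequality, and then splits into two cases. In the first, the optimum
is squeezed between maxima over two families of approximating sets. In the second,
a projection lemma decomposes the optimizer, and its two components are decoupled
through successive approximations.

Our purpose is to prove the same theorem without any of these steps. We introduce
one function, $M$ in \eqref{defM}, which records the best possible gain from a
given perturbation of the letter counts, over words of all lengths. It bounds the
fluctuations from above by its very definition. It also bounds them from below,
since an alignment of short words can be completed, at no loss, by an optimal
deterministic one. The two cases only enter when $M$ is computed. Unlike the
argument of \cite{DH}, ours produces no explicit error term; the theorem asserts
none.

The representation of $LCI_n$ by cut points, the distinction of cases and the
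formulas for the limit all come from \cite{DH}, and what we need of them is proved
again here. Lemma~\ref{key} computes the directional derivative of an optimal
value, a subject which goes back to Danskin \cite{Dan} and Gol'shtein \cite{Gol};
see \cite[Section~4.3]{BS}. Its proof follows the pattern usual there: move a
maximizer along a segment for one bound, and use compactness for the other.
Turning such a derivative into a limit law is the delta method of Shapiro
\cite{Sh91}, and closely related formulas for minimax problems are in
\cite{Sh08,MS}. We rely on none of these results. Our contribution is to
bring this point of view to $LCI_n$, with a choice of $M$ that makes both bounds
immediate.

The remainder of this section sets up the optimization problem and computes $M$.
Section~\ref{seclimit} states and proves the limit theorem. Section~\ref{seccons}
recovers Theorem~\ref{same} and extends the argument to blocks, to several words
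and to dependent letters. The Appendix derives closed forms which are not needed
for Theorem~\ref{main}.

\subsection{Probability}

Let $N^X_i(k)$ count the letters $i$ in $X_1\cdots X_k$, and define $N^Y_i(k)$
likewise. A weakly increasing subsequence takes its $1$'s from a first segment of
the word, its $2$'s from a second one, and so on. Once the segments are chosen in
both words, the number of letters $i$ that can be matched is the smaller of the
two counts. Hence
\begin{equation}\label{cuts}
LCI_n=\max\ \sum_{i=1}^m\ \min_{\bullet\in\{X,Y\}}
\left(N^\bullet_i(k^\bullet_i)-N^\bullet_i(k^\bullet_{i-1})\right),
\end{equation}
the maximum being over the integers $0=k^\bullet_0\le\dots\le k^\bullet_m=n$.
Extend each $N^\bullet_i$ to $[0,n]$ by linear interpolation. It is non-decreasing
and $1$-Lipschitz, so rounding real cut points down changes each increment by at
most $1$. Allowing real cut points in \eqref{cuts} thus changes the maximum by at
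most $m$.

Let $\Lambda=\{\lambda\in\R_+^m:\lambda_1+\dots+\lambda_m=1\}$, and let
$\tau_i(\lambda)=\lambda_1+\dots+\lambda_i$, with $\tau_0=0$. Elements of
$(\R^m)^2$ are written $y=(y^X,y^Y)$, and $\|\cdot\|$ is the supremum norm. Equip
$\mathcal C=C([0,1],\R^m)^2$ with the uniform norm. For $b\in\mathcal C$ and
$\lambda\in\Lambda^2$, define $v(b,\lambda)\in(\R^m)^2$ by
\[
v^\bullet_i(b,\lambda)=b^\bullet_i\big(\tau_i(\lambda^\bullet)\big)
-b^\bullet_i\big(\tau_{i-1}(\lambda^\bullet)\big).
\]
The map $v$ is jointly continuous, and $v^\bullet_i(b,\lambda)=0$ whenever
$\lambda^\bullet_i=0$. Next, for $y,\nu\in(\R^m)^2$, let
\[
F(y,\nu)=\sum_{i=1}^m\left(p^X_iy^X_i+\nu^X_i\right)\wedge
\left(p^Y_iy^Y_i+\nu^Y_i\right),\qquad f(y)=F(y,0).
\]
Finally, define the random element $W^n$ of $\mathcal C$ by
$W^{n,\bullet}_i(t)=(N^\bullet_i(nt)-np^\bullet_it)/\sqrt n$. With the cut points
$k^\bullet_i=n\tau_i(\lambda^\bullet)$, the increment in \eqref{cuts} equals
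$np^\bullet_i\lambda^\bullet_i+\sqrt n\,v^\bullet_i(W^n,\lambda)$, and so
\begin{equation}\label{rep}
\left|\frac{LCI_n}{\sqrt n}-\max_{\lambda\in\Lambda^2}
F\big(\sqrt n\lambda,v(W^n,\lambda)\big)\right|\le\frac m{\sqrt n}.
\end{equation}

We use two standard facts on weak convergence. The first is Donsker's theorem for
i.i.d.~random vectors (\cite[Theorem~10.1]{Bil} gives tightness coordinatewise, and
the multivariate central limit theorem identifies the limit). It states that
\begin{equation}\label{donsker}
W^n\Rightarrow W=(W^X,W^Y)\quad\text{in }\mathcal C,
\end{equation}
where $W^X$ and $W^Y$ are independent Brownian motions, $W^\bullet$ having
covariance matrix
$(p^\bullet_i\mathbf 1_{i=j}-p^\bullet_ip^\bullet_j)_{1\le i,j\le m}$.
The second is the extended continuous mapping theorem \cite[Theorem~5.5]{Bil}: if
$\Phi_n,\Phi:\mathcal C\to\R$ are measurable and $\Phi_n(b_n)\to\Phi(b)$ whenever
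$b_n\to b$, then $W^n\Rightarrow W$ implies $\Phi_n(W^n)\Rightarrow\Phi(W)$.

\subsection{Asymptotic mean and perturbations: the two cases}

Clearly $f(ry)=rf(y)$ for $r\ge0$. Moreover, term by term,
\begin{align}
|F(y,\nu)-F(y,\nu')|&\le m\|\nu-\nu'\|,\label{lip}\\
F(y+y',\nu)&\ge F(y,\nu)+f(y').\label{super}
\end{align}
The centering constant and the set of optimal proportions are
\[
\emax=\max_{\lambda\in\Lambda^2}f(\lambda)>0,\qquad
K=\{\lambda\in\Lambda^2:f(\lambda)=\emax\}.
\]
Our main tool is the function
\begin{equation}\label{defM}
M(\nu)=\sup_{r\ge0,\ \mu\in\Lambda^2}\big(F(r\mu,\nu)-r\emax\big),
\qquad\nu\in(\R^m)^2.
\end{equation}
Since $M(0)=0$, \eqref{lip} shows that $M$ is finite and $m$-Lipschitz.

To compute $M$, we need the cases of \cite{DH}. For $u\in\R^m$ put
$\ell^\bullet(u)=\sum_{i=1}^m u_i/p^\bullet_i$, and let
\[
U=\{u\in\R_+^m:\ell^X(u)\le1,\ \ell^Y(u)\le1\},\qquad
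L=\{u\in U:u_1+\dots+u_m=\emax\}.
\]
(The sets $K$ and $L$ are called $K_{\Lambda^2}$ and $L_U$ in \cite{DH}.) For
$\lambda\in\Lambda^2$, the vector $u(\lambda)$ with coordinates
$(p^X_i\lambda^X_i)\wedge(p^Y_i\lambda^Y_i)$ lies in $U$, and its coordinates add
up to $f(\lambda)$. Conversely, every $u\in U$ is dominated coordinatewise by some
$u(\lambda)$: choose $\lambda^\bullet_i\ge u_i/p^\bullet_i$. Therefore
\[
\emax=\max_{u\in U}(u_1+\dots+u_m),\qquad L=\{u(\lambda):\lambda\in K\}.
\]
Let $I$ be the set of letters $i$ such that $u_i>0$ for some $u\in L$. No $u\in L$
has both $\ell^X(u)<1$ and $\ell^Y(u)<1$, for it could then be scaled up within
$U$. So, up to exchanging $X$ and $Y$, one of the following two cases occurs.

\paragraph{Case a)} Some $u\in L$ satisfies $\ell^X(u)=1$ and $\ell^Y(u)<1$.

Here, let $p^X_{\max}=\max_ip^X_i$ and
\begin{equation}\label{defJ}
J=\left\{\lambda^X\in\Lambda:\ \lambda^X_i=0\text{ for }i\notin I,\ \
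\sum_{i\in I}\frac{\lambda^X_i}{p^Y_i}\le\frac1{p^X_{\max}}\right\}.
\end{equation}

\begin{lem}\label{casea}
In Case a), $M(\nu)=\sum_{i=1}^m\nu^X_i$ for every $\nu$, and
$\{\lambda^X:\lambda\in K\}=J$.
\end{lem}

\begin{proof}
With $u$ as above, define $a\in\Lambda^2$ by $a^X_i=u_i/p^X_i$ and
$a^Y_i=u_i/p^Y_i+(1-\ell^Y(u))/m$. Then $p^X_ia^X_i<p^Y_ia^Y_i$ for all $i$, and
$f(a)=\emax$. For $\lambda^X$ near $a^X$ we have
$f(\lambda^X,a^Y)=\sum_ip^X_i\lambda^X_i$. Thus $a^X$ is a local, hence global,
maximizer of this linear form on $\Lambda$, and $\emax=p^X_{\max}$. Consequently,
for $r\ge0$ and $\mu\in\Lambda^2$,
\begin{equation}\label{chain}
F(r\mu,\nu)\le r\sum_{i=1}^mp^X_i\mu^X_i+\sum_{i=1}^m\nu^X_i
\le r\emax+\sum_{i=1}^m\nu^X_i.
\end{equation}
Both inequalities are equalities for $\mu=a$ and $r$ large, which gives $M(\nu)$.

Now let $I'=\{i:p^X_i=p^X_{\max}\}$. By \eqref{chain} with $r=1$ and $\nu=0$,
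$\lambda\in K$ if and only if $\lambda^X$ vanishes off $I'$ and
$p^X_{\max}\lambda^X_i\le p^Y_i\lambda^Y_i$ for all $i$. Given $\lambda^X$, these
inequalities have a solution $\lambda^Y\in\Lambda$ exactly when
$\sum_i\lambda^X_i/p^Y_i\le1/p^X_{\max}$. Finally,
$u(\lambda)=p^X_{\max}\lambda^X$ on $K$, so $I\subset I'$ and $\lambda^X$ vanishes
off $I$ for $\lambda\in K$. We may therefore replace $I'$ by $I$ in this
description, and we obtain $J$.
\end{proof}

\paragraph{Case b)} Every $u\in L$ satisfies $\ell^X(u)=\ell^Y(u)=1$.

Here, let $E'=\{x\in\R^m:x_1+\dots+x_m=0,\ x_i\ge0\text{ for }i\notin I\}$ and
\begin{equation}\label{defm}
\mathfrak m(\nu)=\max_{x\in E'^2}F(x,\nu).
\end{equation}

\begin{lem}\label{caseb}
In Case b), for every $\nu$ the maximum in \eqref{defm} exists and
$M(\nu)=\mathfrak m(\nu)$. Moreover, $\lambda^X_i=\lambda^Y_i=0$ for all
$\lambda\in K$ and $i\notin I$.
\end{lem}

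\begin{proof}
Let $\lambda\in K$. We have $u(\lambda)_i/p^\bullet_i\le\lambda^\bullet_i$, and
both sides sum to $1$ over $i$. Hence
$p^X_i\lambda^X_i=p^Y_i\lambda^Y_i=u(\lambda)_i$ for all $i$, which proves the last
assertion. As $L$ is convex, it has an element which is positive on all of $I$;
write it as $u(a)$ with $a\in K$. Since $p^X_ia^X_i=p^Y_ia^Y_i$ for all $i$,
\[
F(r\mu,\nu)-r\emax=F\big(r(\mu-a),\nu\big).
\]
The vectors $r(\mu-a)$, with $r\ge0$ and $\mu\in\Lambda^2$, form exactly the set
$E'^2$. Indeed, they belong to it because $a$ vanishes off $I$. Conversely, if
$x\in E'^2$, then $a+x/r\in\Lambda^2$ for $r$ large, because $a$ is positive on
$I$. Thus $M(\nu)=\sup_{x\in E'^2}F(x,\nu)$. This finite supremum is attained,
being the value of a linear program: maximize $\sum_iz_i$ subject to $x\in E'^2$
and $z_i\le p^\bullet_ix^\bullet_i+\nu^\bullet_i$ for all $i$ and $\bullet$.
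\end{proof}

\subsection{Closed forms for $\mathfrak m$}

For completeness, we record the expressions of \cite[Lemma~1.5]{DH}. They are
proved in the Appendix and are not used in Section~\ref{seclimit}. Within Case b),
we speak of Case b1) if $p^X_i=p^Y_i$ for all $i\in I$, and of Case b2) otherwise.

\begin{lem}\label{closed}
Let $\nu^X_i=\nu^Y_i=0$ for $i\notin I$, and set
$S^\bullet=\sum_{i\in I}\nu^\bullet_i$. In Case b1),
\[
\mathfrak m(\nu)=\begin{cases}
(1-s_X)S^X+s_XS^Y,&\text{if }S^X\le S^Y,\\
s_YS^X+(1-s_Y)S^Y,&\text{if }S^X\ge S^Y,
\end{cases}
\qquad\text{where}\quad
s_X=\max_{i\notin I,\ p^X_i\ge\emax}
\frac{p^Y_i(p^X_i-\emax)}{\emax(p^X_i-p^Y_i)},
\]
an empty maximum is $0$, and $s_Y$ is obtained by exchanging $X$ and $Y$. In
Case b2), exactly one pair $(s,t)\in\R^2$ satisfies $s/p^X_i+t/p^Y_i=1$ for all
$i\in I$, and $\mathfrak m(\nu)=s\,\ell^X(\nu^X)+t\,\ell^Y(\nu^Y)$.
\end{lem}

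\section{The limiting law}\label{seclimit}

\subsection{Statement of the theorem}

The following is \cite[Theorem~2.1]{DH}.

\begin{thm}\label{main}
Let $B^X$ and $B^Y$ be independent Brownian motions on $[0,1]$ with values in
$\R^I$, where the covariance matrix $C^\bullet$ of $B^\bullet$ is given by
\[
C^\bullet_{i,i}=1,\qquad
C^\bullet_{i,j}=-\sqrt{\frac{p^\bullet_ip^\bullet_j}
{(1-p^\bullet_i)(1-p^\bullet_j)}}\quad(i\ne j).
\]
For $\lambda^\bullet\in\Lambda$, put $V^\bullet_i(\lambda^\bullet)=0$ if
$i\notin I$, and
\[
V^\bullet_i(\lambda^\bullet)=\sqrt{p^\bullet_i(1-p^\bullet_i)}
\left(B^\bullet_i\big(\tau_i(\lambda^\bullet)\big)
-B^\bullet_i\big(\tau_{i-1}(\lambda^\bullet)\big)\right)\quad\text{if }i\in I.
\]
Then, with $J$ and $\mathfrak m$ as in \eqref{defJ} and \eqref{defm},
\begin{align*}
\frac{LCI_n-n\emax}{\sqrt n}&\Rightarrow
Z^a:=\max_{\lambda^X\in J}\sum_{i\in I}V^X_i(\lambda^X)&&\text{in Case a)},\\
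\frac{LCI_n-n\emax}{\sqrt n}&\Rightarrow
Z^b:=\max_{\lambda\in K}\mathfrak m\big(V^X(\lambda^X),V^Y(\lambda^Y)\big)
&&\text{in Case b)}.
\end{align*}
\end{thm}

\subsection{Proof of Theorem~\ref{main}}

For $b\in\mathcal C$, let
\[
\Phi_n(b)=\max_{\lambda\in\Lambda^2}F\big(\sqrt n\lambda,v(b,\lambda)\big)
-\sqrt n\,\emax,\qquad
\Phi(b)=\max_{\lambda\in K}M\big(v(b,\lambda)\big).
\]
These are maxima of continuous functions over compact sets. By \eqref{lip}, they
are $2m$-Lipschitz in $b$, hence measurable. The theorem reduces to one
deterministic statement, which holds for all $p^X$ and $p^Y$ and is proved in the
next subsection.

\begin{lem}\label{key}
If $b_n\to b$ in $\mathcal C$, then $\Phi_n(b_n)\to\Phi(b)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{donsker}, Lemma~\ref{key} and the extended continuous mapping theorem,
$\Phi_n(W^n)\Rightarrow\Phi(W)$. So, by \eqref{rep},
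\begin{equation}\label{unified}
\frac{LCI_n-n\emax}{\sqrt n}\Rightarrow\max_{\lambda\in K}M\big(v(W,\lambda)\big).
\end{equation}
The processes $B^\bullet_i=W^\bullet_i/\sqrt{p^\bullet_i(1-p^\bullet_i)}$,
$i\in I$, have the joint law required in the theorem. With this choice,
$v^\bullet(W,\lambda)=V^\bullet(\lambda^\bullet)$ whenever $\lambda^\bullet$
vanishes off $I$. The right-hand side of \eqref{unified} is therefore $Z^a$ in
Case a), by Lemma~\ref{casea}, and $Z^b$ in Case b), by Lemma~\ref{caseb}.
\end{proof}

\subsection{Proof of Lemma~\ref{key}}

\paragraph{Lower bound.}
Fix $\kappa\in K$, $r\ge0$ and $\mu\in\Lambda^2$. For $n\ge r^2$, define
$\lambda_n\in\Lambda^2$ by
\[
\sqrt n\,\lambda_n=r\mu+(\sqrt n-r)\kappa,
\]
so that $\lambda_n\to\kappa$. By \eqref{super}, and since $f(\kappa)=\emax$,
\[
\Phi_n(b_n)\ge F\big(\sqrt n\lambda_n,v(b_n,\lambda_n)\big)-\sqrt n\,\emax
\ge F\big(r\mu,v(b_n,\lambda_n)\big)-r\emax.
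\]
The right-hand side tends to $F(r\mu,v(b,\kappa))-r\emax$. Taking the supremum
over $r$, $\mu$ and $\kappa$ gives $\liminf_n\Phi_n(b_n)\ge\Phi(b)$.

\paragraph{Upper bound.}
Now let $\lambda_n$ attain the maximum in $\Phi_n(b_n)$, and put
$\nu_n=v(b_n,\lambda_n)$. Pass to a subsequence along which $\Phi_n(b_n)$ tends to
its upper limit and $\lambda_n$ tends to some $\kappa\in\Lambda^2$. Then
$\nu_n\to v(b,\kappa)$. By \eqref{lip},
\[
\Phi_n(b_n)\le\sqrt n\big(f(\lambda_n)-\emax\big)+m\|\nu_n\|.
\]
If $f(\kappa)<\emax$, the right-hand side would tend to $-\infty$, against the
lower bound. Hence $\kappa\in K$. Taking $r=\sqrt n$ and $\mu=\lambda_n$ in
\eqref{defM}, we conclude that
\[
\Phi_n(b_n)\le M(\nu_n)\longrightarrow M\big(v(b,\kappa)\big)\le\Phi(b).
\]
This proves the lemma, and with it Theorem~\ref{main}.\qed

\section{Earlier results and generalizations}\label{seccons}

\subsection{Identical distributions}

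Let $p^X=p^Y$. Then $\ell^X=\ell^Y$, so Case b1) occurs. Moreover
$f(\lambda)\le p_{\max}$, with equality exactly when $\lambda^X=\lambda^Y$ and
this vector is supported by the most probable letters. Hence $\emax=p_{\max}$, and
$I$ consists of these $k^*$ letters, which we relabel $1,\dots,k^*$ in increasing
order. Lemma~\ref{closed} applies with $s_X=s_Y=0$ and gives
$\mathfrak m(\nu)=S^X\wedge S^Y$, so that
\[
Z^b=\max_{0=t_0\le\dots\le t_{k^*}=1}\ \min_{\bullet\in\{X,Y\}}\
\sum_{i=1}^{k^*}\big(W^\bullet_i(t_i)-W^\bullet_i(t_{i-1})\big).
\]
We now change Brownian motions, as in \cite{HL,DH}. The constant $c$ of
Theorem~\ref{same} satisfies $2c+k^*c^2=-p_{\max}$. Comparing covariances, we may
therefore take
$W^\bullet_i=\sqrt{p_{\max}}\,\big(\overline B^\bullet_i
+c\sum_{j=1}^{k^*}\overline B^\bullet_j\big)$ for $i\le k^*$. The increments of
the common term telescope, and Theorem~\ref{same} follows.

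\subsection{Blocks, several words and dependent letters}

Alignments in blocks are treated in \cite[Section~3]{DH}, where extensions to more
words and to dependent letters are also anticipated. Since \eqref{unified} does
not depend on the distinction of cases, a single statement covers all three.

Let $\bullet$ now index $d\ge2$ random sequences of letters, with an arbitrary
joint law. Fix vectors $p^\bullet\in(0,1)^m$ and define $W^n$ as before. Given a
map $\alpha:\{1,\dots,l\}\to\{1,\dots,m\}$, let $LC^\alpha_n$ be the maximal length
of a common subsequence of the $d$ words of length $n$ made of a run of
$\alpha(1)$'s, then a run of $\alpha(2)$'s, and so on, empty runs being allowed.
Let $\Lambda$ be the simplex of $\R^l$, and set
\[
F(y,\nu)=\sum_{i=1}^l\min_\bullet\big(p^\bullet_{\alpha(i)}y^\bullet_i
+\nu^\bullet_i\big),\qquad
v^\bullet_i(b,\lambda)=b^\bullet_{\alpha(i)}\big(\tau_i(\lambda^\bullet)\big)
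-b^\bullet_{\alpha(i)}\big(\tau_{i-1}(\lambda^\bullet)\big).
\]
Define $\emax$, $K$ and $M$ from this $F$, with $\Lambda^d$ in place of
$\Lambda^2$.

\begin{thm}
If $W^n\Rightarrow W$ in $C([0,1],\R^m)^d$ for some process $W$, then
\[
\frac{LC^\alpha_n-n\emax}{\sqrt n}\Rightarrow
\max_{\lambda\in K}M\big(v(W,\lambda)\big).
\]
\end{thm}

\begin{proof}
Cutting each word into $l$ segments gives \eqref{rep} for $LC^\alpha_n$, with $l$
in place of $m$. Likewise, \eqref{lip} holds with the constant $l$, and
\eqref{super} is unchanged. Besides these, the proofs of Lemma~\ref{key} and of
\eqref{unified} use only the homogeneity of $f$, the continuity of $F$ and $v$,
the compactness and convexity of $\Lambda^d$, and the convergence of $W^n$.
\end{proof}

\section*{Appendix: proof of Lemma~\ref{closed}}

We first check that $\mathfrak m(\nu)$ is the value of the linear program
\[
\text{maximize }\sum_{i=1}^mz_i\quad\text{subject to}\quad
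\ell^X(z)\le\ell^X(\nu^X),\quad\ell^Y(z)\le\ell^Y(\nu^Y),\quad
z_i\ge0\text{ for }i\notin I.
\]
If $x\in E'^2$, then $z_i=\min_\bullet(p^\bullet_ix^\bullet_i+\nu^\bullet_i)$
defines a feasible point with $\sum_iz_i=F(x,\nu)$. Conversely, let $z$ be
feasible. For each $\bullet$, the numbers $(z_i-\nu^\bullet_i)/p^\bullet_i$ are
non-negative off $I$ and have a non-positive sum. Raising one of them until the
sum is zero yields $x\in E'^2$ with $F(x,\nu)\ge\sum_iz_i$.

When a linear program has a finite value, its dual is feasible and attains the
same value \cite[Chapter~7]{Sch}. Here, this means that
\[
\mathfrak m(\nu)=\min_{(s,t)\in D}\big(s\,\ell^X(\nu^X)+t\,\ell^Y(\nu^Y)\big),
\]
where $D$ is the non-empty set of $(s,t)\in\R_+^2$ such that $s/p^X_i+t/p^Y_i\ge1$
for all $i$, with equality for $i\in I$. To describe $D$, fix $u\in L$; it
vanishes off $I$, and $\ell^X(u)=\ell^Y(u)=1$.

In Case b2), the vectors $(1/p^X_i)_{i\in I}$ and $(1/p^Y_i)_{i\in I}$ are distinct
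and both have inner product $1$ with $(u_i)_{i\in I}$, so they are linearly
independent. The equalities defining $D$ then have only one solution, and the
claim follows.

In Case b1), these equalities say that $p^X_i=p^Y_i=s+t$ for $i\in I$, and
$\ell^X(u)=1$ shows that this common value is $\emax$. Write
$(s,t)=\emax(1-\sigma,\sigma)$ with $\sigma\in[0,1]$, so that the quantity to be
minimized is $(1-\sigma)S^X+\sigma S^Y$. A letter $i\notin I$ has
$p^X_i\wedge p^Y_i<\emax$, since otherwise $\emax$ times the $i$th basis vector
would belong to $L$. Its constraint holds automatically if $p^X_i$ and $p^Y_i$ are
both below $\emax$. If $p^X_i\ge\emax>p^Y_i$, it reads
\[
\sigma\ge\frac{p^Y_i(p^X_i-\emax)}{\emax(p^X_i-p^Y_i)},
\]
and if $p^Y_i\ge\emax>p^X_i$, it is the symmetric lower bound on $1-\sigma$. Thus
$\sigma$ ranges over $[s_X,1-s_Y]$. The minimum is reached at $\sigma=s_X$ if
$S^X\le S^Y$, and at $\sigma=1-s_Y$ if $S^X\ge S^Y$.\qed

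\end{document}
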